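\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\renewcommand{\labelenumi}{(\roman{enumi})}
\def\eps{\varepsilon}
\def\cL{\mathcal L}

\begin{document}

\title{Optimal sterile male releases for every release capacity\\ and every time horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The sterile insect technique lowers a mosquito population by releasing males whose matings yield no offspring. Almeida, Duprez, Privat and Vauchelet asked how to bring the females to a given level at a given time with the fewest sterile males. They described the answer for a reduced planar model when the bound on the release rate is large. We solve the reduced problem for every feasible bound and horizon, with no condition on the death rates. The optimal control is always unique, it has at most five arcs, and five can occur. We also compute the limiting cost of eradication. For the original four-dimensional model, we prove that optimal releases occupy a single time interval and have three arcs at most when the bound is large. This holds for every target, under explicit conditions satisfied by the reference biological data.
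\end{abstract}

\section{Introduction}

In the sterile insect technique (SIT), sterilized males are released so that they compete with wild males for mates. The method is used against the mosquitoes that carry dengue and other diseases. Rearing the males is expensive and a facility has a limited daily output, so the schedule of releases matters.

A compartmental model of the technique was proposed in \cite{SBD}. Stabilizing feedback laws are constructed in \cite{AAC}. Optimized release programs are computed in \cite{BCDV}, releases in patch systems are studied in \cite{DDP}, and \cite{GS} optimizes numerically over a two-parameter family of strategies in a model with an Allee effect.

To our knowledge, the most precise description of the optimizers for the problem considered here is that of Almeida, Duprez, Privat and Vauchelet \cite{ADPV}. They minimize the number of released males under a bound $\overline U$ on the release rate and a terminal constraint on the females. Their main result \cite[Theorem 3.3]{ADPV} concerns a reduced planar model. Under two conditions on the death rates, and for $\overline U$ above an unspecified threshold, an optimal control is first zero or maximal, then singular, then zero. It is unique if the horizon is also large. For the four-dimensional model, the structural information in \cite[Theorem 3.2]{ADPV} is that optimal controls vanish near the final time. The three-arc pattern is observed there only numerically.

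In this article we improve both results. For the reduced model we remove the restrictions on $\overline U$, on the horizon and on the death rates, and we prove uniqueness and determine the structure in all cases. The three-arc description can fail, and we find the exact capacity above which it holds for all targets and long horizons. For the four-dimensional model, under explicit conditions on the biological parameters, we prove the pattern observed in \cite{ADPV}.

From \cite{ADPV} we borrow the singular feedback, the use of time translations, and the idea of studying local extrema of the switching function. Taking a monotone state as independent variable is classical in planar control. Saturated arcs joining two singular arcs, called bridges, are known in minimal time problems; see \cite{BC}. The new ingredients are a comparison principle for extremals and a monotone quantity that limits the number of bridges, for the reduced model, and an invariant region for the adjoint state, for the full model.

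Section~\ref{sec:model} presents the models, whose elementary properties are proved in the Appendix. Section~\ref{sec:opt} states the results and Section~\ref{sec:proofs} proves them. Section~\ref{sec:concl} lists what remains open.

\section{Mathematical modelling}\label{sec:model}

\subsection{The full model and its reduction}

Let $E$, $M$, $F$, $M_s$ denote the aquatic phase, the wild males, the fertilized females and the sterile males. Let $u\in[0,\overline U]$ be the release rate. The model of \cite{ADPV} is
\begin{align*}
E'&=\beta_EF(1-E/K)-(\nu_E+\delta_E)E,& M'&=(1-\nu)\nu_EE-\delta_MM,\\
F'&=\nu\nu_EE\frac{M}{M+\gamma_sM_s}-\delta_FF,& M_s'&=u-\delta_sM_s,
\end{align*}
with positive parameters and $\nu<1$. Set
\[
R=\frac{\nu\beta_E\nu_E}{\delta_F(\nu_E+\delta_E)},\quad
\kappa=\frac{\nu_E+\delta_E}{\delta_F},\quad
\lambda=\frac{\delta_M}{\delta_F},\quad
\delta=\frac{\delta_s}{\delta_F},\quad
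N=\frac{(1-\nu)\nu_EK}{\gamma_s\delta_M}.
\]
We always assume $R>1$, which is the condition for a positive equilibrium, and we write $c=1/R$. We take $1/\delta_F$ as unit of time and put
\[
e=\frac EK,\quad \mu=\frac M{\gamma_sN},\quad x=\frac{\beta_EF}{K(\nu_E+\delta_E)},\quad y=\frac{M_s}N,\quad v=\frac u{\delta_FN},\quad V=\frac{\overline U}{\delta_FN}.
\]
With the abbreviations
\[
a=1-e,\qquad n=\mu+y,\qquad \rho=y/n,\qquad w=Re\mu/n,
\]
the model becomes
\begin{equation}\label{S2}\tag{$\mathcal S_2$}
\dot e=\kappa(xa-e),\qquad \dot\mu=\lambda(e-\mu),\qquad \dot x=w-x,\qquad \dot y=v-\delta y.
\end{equation}
The reduced model of \cite{ADPV} puts the first two equations at equilibrium:
\begin{equation}\label{S1}\tag{$\mathcal S_1$}
e=\mu=\frac x{1+x},\qquad \dot x=w-x,\qquad \dot y=v-\delta y.
\end{equation}
Both systems start from the equilibrium $x=R-1$, $e=\mu=1-c$, $y=0$, at which $F$ has the value $\overline F$.

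For \eqref{S1} we use the variable $s=\log((R-1)/x)$. Then $e$ and
\[
b=Rea,\qquad \phi=b-e
\]
are functions of $s$, with $\phi(0)=0$ and $\phi>0$ for $s>0$. The equation for $x$ reads
\[
\dot s=g(s,y):=1-\frac bn=\frac{y-\phi}{y+e}.
\]

\subsection{Mathematical properties of the dynamical systems}

Fix a target $\eps\in(0,\overline F)$ for $F$. Set
\[
S=\log\frac{\overline F}\eps,\qquad x_\eps=\frac{(R-1)\eps}{\overline F},\qquad e_\eps=\frac{x_\eps}{1+x_\eps},\qquad V_\eps=\delta\max_{[0,S]}\phi.
\]
One has $V_\eps\le V^*:=\delta\max_{[0,\infty)}\phi=\delta(R-1)^2/(4R)$. The number $V^*$ is the rescaled threshold $U^*$ of \cite{ADPV}.

\begin{proposition}\label{prop:basic}
The following holds for both systems and for measurable controls with values in $[0,V]$.
\begin{enumerate}
\item One has $0<x\le R-1$, $0<e,\mu\le1-c$ and $0\le y<V/\delta$. If $x\ge x_\eps$ on $[0,T]$, then $e,\mu\ge e_\eps$ on $[0,T]$.
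\item If $v_1\le v_2$ and $v_1\ne v_2$ in $L^\infty(0,T)$, then $x_1(T)>x_2(T)$.
\item The level $x_\eps$ can be reached if and only if $V>V_\eps$.
\end{enumerate}
\end{proposition}

For $V>V_\eps$, let $\overline T$ be the first time at which the control $v\equiv V$ gives $x=x_\eps$. It depends on the system.

\section{Optimal control problems}\label{sec:opt}

\subsection{Statement of the problems and main results}

For $i=1,2$, the problem of \cite{ADPV} is
\begin{equation}\tag{$\mathcal P_i$}
I^*(T)=\min\Big\{I(v)=\int_0^Tv\,dt\ :\ 0\le v\le V,\quad x(T)\le x_\eps\text{ for }(\mathcal S_i)\Big\}.
\end{equation}
The number of released males is $NI(v)$. By Proposition~\ref{prop:basic}, no control is admissible if $V\le V_\eps$ or $T<\overline T$, and only $v\equiv V$ is admissible if $T=\overline T$. We therefore assume $V>V_\eps$ and $T>\overline T$. Minimizers exist, because weak-$*$ convergence of controls implies uniform convergence of trajectories.

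For the full model we assume
\begin{equation}\label{H}\tag{$\mathcal H$}
\kappa\ge1,\qquad \lambda\ge5/2,\qquad \delta\ge3,\qquad R\ge30.
\end{equation}
The values used in \cite{ADPV} are $\beta_E=10$, $\nu=0.49$, $\delta_E=0.03$, $\delta_F=0.04$, $\delta_M=0.1$, $\delta_s=0.12$. They satisfy \eqref{H} for every $\nu_E\ge0.01$, including the reference value $\nu_E=0.05$.

\begin{theorem}\label{th:full}
Assume \eqref{H}. Let $\eps\in(0,\overline F)$, $V>V_\eps$, $T>\overline T$, and let $v$ be any solution of $(\mathcal P_2)$.
\begin{enumerate}
\item \textsf{Release interval.} There exist $0\le t_0<t_f<T$ such that $v=0$ outside $(t_0,t_f)$ and $v\ge\min(V,e_\eps/20)$ a.e.\ on $(t_0,t_f)$.
\item \textsf{Optimal control.} If $V>(\delta+\frac32)I^*(T)+\frac32$, there exists $t_1\in[0,t_f]$ such that $v\equiv0$ or $v\equiv V$ on $(0,t_1)$, while on $(t_1,t_f)$ the control is singular, continuous and takes its values in $(0,V)$. It is given there by \eqref{eq:GW} and \eqref{eq:hfull}.
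\item \textsf{Optimal value.} There exists $T_0$ such that $I^*$ is constant on $[T_0,\infty)$. If $T>T_0$, then $t_0>0$ and $\dot x(T)=0$.
\end{enumerate}
\end{theorem}

Since $I^*$ is non-increasing in $V$ and in $T$, the condition in (ii) holds for all large $V$, and it persists when $T$ increases.

For the reduced model, define
\begin{equation}\label{eq:hred}
h=2e-1+c(1-g^2),\qquad \hat v=\delta y+\tfrac12nh,\qquad y_m=\phi+\sqrt{b(\phi+m)}\quad(m\ge0).
\end{equation}
The function $\hat v(s,y)$ is the singular feedback of \cite{ADPV} in our variables. The next theorem makes no assumption on the parameters besides $R>1$.

\begin{theorem}\label{th:red}
Let $\eps\in(0,\overline F)$ and $V>V_\eps$. For every $T>\overline T$, Problem $(\mathcal P_1)$ has a unique solution $v$. There exists $T^*\in(\overline T,\infty)$ with the following properties.
\begin{enumerate}
\item \textsf{Optimal value.} $I^*$ is strictly convex and decreasing on $[\overline T,T^*]$, and constant on $[T^*,\infty)$.
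\item \textsf{Optimal control.} There exist $0\le t_1\le t_2\le t_3\le t_4<T$ such that
\[
v=\begin{cases}
V\text{ if }T<T^*,\quad 0\text{ if }T\ge T^*,&\text{on }(0,t_1),\\
\hat v(s,y)&\text{on }(t_1,t_2)\cup(t_3,t_4),\\
V&\text{on }(t_2,t_3),\\
0&\text{on }(t_4,T).
\end{cases}
\]
If $T<T^*$, then $t_1>0$. If $T\ge T^*$, then $v$ is the solution for the horizon $T^*$ delayed by $t_1=T-T^*$.
\item \textsf{Optimal trajectory.} Once releases have begun, $x$ decreases strictly to $x(T)=x_\eps$. Both singular arcs lie on the same curve $y=y_m(s)$. If $T<T^*$, then $m>0$ and $\dot x(T)<0$. If $T\ge T^*$, then $m=0$ and $\dot x(T)=0$.
\end{enumerate}
\end{theorem}

The proof also shows that the first order conditions \eqref{eq:pmp} below are sufficient for global optimality in $(\mathcal P_1)$.

\subsection{Sharpness and the cost of eradication}

Let $v_0(s)=\hat v(s,y_0(s))$ and $V^\sharp=\sup_{s\ge0}v_0(s)$. This number depends only on $R$ and $\delta$.

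\begin{proposition}\label{prop:sharp}
Assume $2\delta\ge1$ and consider $(\mathcal P_1)$ with $T\ge T^*$. Then $2V^*<V^\sharp<\infty$ and the following holds.
\begin{enumerate}
\item If $V\ge V^\sharp$, then $t_2=t_3$ for every $\eps$, and
\[
\lim_{\eps\to0}I^*(T^*)=I_0:=2\delta(\Lambda-1-\log\Lambda),\qquad \Lambda=R+\sqrt{R(R-1)}.
\]
\item If $V^*<V<V^\sharp$, then $t_2<t_3$ for all small $\eps$.
\item For some $\eps$, $T$ and $V\in(V^*,V^\sharp)$, all five arcs have positive length.
\end{enumerate}
\end{proposition}

Thus the number of arcs in Theorem~\ref{th:red} cannot be lowered, and the description in \cite{ADPV} does not extend to all $\overline U>U^*$. For the reference data with $\gamma_s=1$, the limiting cost $NI_0$ is about $891$ times the initial number of wild males.

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Optimality conditions}

Write either system as $\dot X=f(X,y)$, with $X=x$ or $X=(e,\mu,x)$. Given a control, let $Q$ solve $\dot Q=-(\partial_Xf)^\top Q$ with $Q^x(T)>0$ and, for \eqref{S2}, $Q^e(T)=Q^\mu(T)=0$. This system is cooperative in reversed time, and its components are positive on $[0,T)$. Define
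\[
q=xQ^x,\qquad W=-Q\cdot\partial_yf=Q^xw/n>0,\qquad G=-Q\cdot f.
\]
Let $\sigma$ solve $\dot\sigma=\delta\sigma-W$ with $\sigma(T)=0$, so that $\sigma>0$ on $[0,T)$. For every control,
\begin{equation}\label{eq:GW}
\dot G=W\dot y,\qquad \dot W=\frac{2W}n(\hat v-v),\qquad\text{where }\hat v=\delta y+\tfrac12nh
\end{equation}
and $h$ is a continuous function that we now identify.

For \eqref{S2}, the adjoint system is
\[
\dot Q^e=\kappa(1+x)Q^e-\lambda Q^\mu-\frac weQ^x,\qquad
\dot Q^\mu=\lambda Q^\mu-\frac{\rho w}\mu Q^x,\qquad
\dot Q^x=Q^x-\kappa aQ^e.
\]
Differentiating $\log W$ gives \eqref{eq:GW} with
\begin{equation}\label{eq:hfull}
h=1-\Pi+\alpha+(2\rho-1)\beta,\qquad \Pi=\frac{\kappa aQ^e}{Q^x},\quad \alpha=\frac{\dot e}e,\quad\beta=\frac{\dot\mu}\mu.
\end{equation}

For \eqref{S1}, let $h$ be given by \eqref{eq:hred}, and put $r=1-g=b/n$, $k=2e-1$ and $\omega=k+c=h+cg^2$. With subscripts $s$, $y$ denoting partial derivatives,
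\begin{equation}\label{eq:der}
e_s=-cb,\quad b_s=kb,\quad \phi_s=\omega b,\quad g_y=r/n,\quad g_s=-r(k+cr)=-r(h-crg).
\end{equation}
Here $\dot q=-g_sq$, $G=qg$ and $W=qg_y=qb/n^2$. Hence $\dot W/W=-g_s+kg+2crg-2\dot y/n=h-2\dot y/n$, which is \eqref{eq:GW}.

We call \emph{extremal} a control, together with a choice of $Q^x(T)>0$, such that
\begin{equation}\label{eq:pmp}
x(T)=x_\eps,\qquad v=0\text{ a.e.\ on }\{\sigma<1\},\qquad v=V\text{ a.e.\ on }\{\sigma>1\}.
\end{equation}

\begin{lemma}\label{lem:pmp}
For $T>\overline T$, every optimal control is an extremal and satisfies $x\ge x_\eps$ on $[0,T]$.
\end{lemma}
\begin{proof}
The initial state is an equilibrium, so a control can be delayed at no cost. Hence $I^*$ is non-increasing and $I^*\le V\overline T$. Suppose that $x(T')<x_\eps$ for some $T'\le T$. Restrict $v$ to $(0,T')$, delay it by $T-T'$ and multiply it by a constant slightly less than $1$. This gives a cheaper admissible control, a contradiction.

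By integration by parts, the derivative of $x(T)$ in a direction $\tilde v$ is $-\int_0^T\sigma\tilde v\,dt/Q^x(T)$. Since $I(v)<VT$, it is negative for $\tilde v=V-v$. The terminal constraint is thus qualified and has a Lagrange multiplier, which is positive because $v\ne0$. Taking this multiplier as $Q^x(T)$ gives \eqref{eq:pmp}.
\end{proof}

For an extremal, let $t_0$ be the last time at which $y=0$, and $t_f$ the last time at which $\sigma\ge1$. Then $t_0<t_f<T$.

\begin{lemma}\label{lem:ext}
Every extremal has the following properties.
\begin{enumerate}
\item Almost everywhere on $\{\sigma=1\}$, one has $\dot\sigma=0$ and $v=\hat v$.
\item At an interior local maximum of $\sigma$ with $\sigma>1$, one has $\hat v\ge V$. At an interior local minimum with $\sigma<1$, one has $\hat v\le0$.
\item There is a constant $m\ge0$, called the \emph{level} of the extremal, such that
\begin{equation}\label{eq:int}
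G=\delta m+\delta\sigma y-V(\sigma-1)_+.
\end{equation}
Moreover $\sigma(t_0)=1+\delta m/V$, and $t_0>0$ implies $m=0$.
\item One has $G>0$ on $(t_0,T)$ and $-Q^x(T)\dot x(T)=\delta m$.
\end{enumerate}
\end{lemma}
\begin{proof}
The derivative of a Lipschitz function vanishes a.e.\ on each level set. Applying this to $\sigma$ and then to $W$ gives (i). At the extrema in (ii) the control is locally constant and $\ddot\sigma=-\dot W$, so (ii) follows from \eqref{eq:GW}.

The derivative of $V(\sigma-1)_+$ is $v\dot\sigma$ a.e. Hence that of $G-\delta\sigma y+V(\sigma-1)_+$ is $(W-\delta\sigma)\dot y+\dot\sigma(v-\delta y)=0$. At $t_0$ we have $G=y=0$ and $\sigma\ge1$, with $\sigma(t_0)=1$ if $t_0>0$. This proves (iii).

By \eqref{eq:int}, $G>0$ at the points of $(t_0,T)$ where $\sigma\le1$. On a component of $\{\sigma>1\}$, $G$ starts from a non-negative value and $\dot G=W(V-\delta y)>0$. Evaluating \eqref{eq:int} at $T$ completes (iv).
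\end{proof}

\begin{lemma}\label{lem:dur}
Suppose that there is $c_0>0$ such that $v+\delta y\ge c_0$ a.e.\ on $(t_0,t_f)$ for all $T>\overline T$ and all optimal controls. Then there exists $T_0$ such that $I^*$ is constant on $[T_0,\infty)$, and every optimal control with $T>T_0$ has $t_0>0$ and level $0$.
\end{lemma}
\begin{proof}
Since $\dot x(T)\le0$ and $e,\mu\ge e_\eps$, we have $Re_\eps^2/(e_\eps+y(T))\le x_\eps$, that is $y(T)\ge\phi(S)$. So $y\ge\phi(S)$ on $(t_f,T)$, and after decreasing $c_0$ the assumed bound holds on $(t_0,T)$. Since $\delta\int y\le I(v)\le V\overline T$, we get $T-t_0\le T_0:=2V\overline T/c_0$. Removing the waiting interval $(0,t_0)$ shows that $I^*(T_0)\le I^*(T)$. The rest follows from Lemma~\ref{lem:ext}(iii).
\end{proof}

\subsection{Proof of Theorem~\ref{th:full}}

We assume \eqref{H} and fix an extremal of \eqref{S2}. We shall bound the three rates in \eqref{eq:hfull} by multiples of $a$. Set
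\[
p=eQ^e,\qquad \ell=\mu Q^\mu,\qquad D=wQ^x,\qquad Z=q+ap,\qquad \chi=\kappa+\alpha=\kappa xa/e.
\]
Then $\Pi=\chi p/q$, and Lemma~\ref{lem:ext} gives
\begin{equation}\label{eq:Gpos}
G=q-D-\alpha p-\beta\ell\ge0\qquad\text{on }[0,T].
\end{equation}

\begin{lemma}\label{lem:cone}
On $[0,T]$ one has
\[
-a<\alpha<\tfrac45a,\qquad -a<\beta<\tfrac65a,\qquad \lambda\ell<2Z,\qquad 0\le\Pi<4a.
\]
\end{lemma}
\begin{proof}
\textbf{Step 1: lower bounds on $\alpha$ and $\beta$.} The functions $\zeta=\alpha/a$ and $\xi=\beta/a$ vanish at $t=0$ and satisfy
\begin{equation}\label{eq:zeta}
\dot\zeta=\frac\chi a\Big(\frac{\dot x}x-\zeta\Big)+e\zeta^2,\qquad
\dot\xi=(\lambda+\beta)(\zeta-\xi)+e\zeta\xi.
\end{equation}
Since $\dot x/x>-1$, we have $\dot\zeta>0$ whenever $\zeta=-1$, so $\zeta>-1$. Whenever $\xi=-1$ we have $\dot\xi=(\lambda-1)(\zeta+1)+e>0$, so $\xi>-1$. It follows that
\begin{equation}\label{eq:D}
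\chi>1-a,\qquad D+G\le Z+a\ell.
\end{equation}

\textbf{Step 2: bounds on the adjoint state.} The inequalities $\lambda\ell<2Z$ and $\Pi<4a$ hold at $T$. Suppose that one of them fails somewhere, and consider the last such time. At that time both weak inequalities hold and one is an equality.

Suppose first that $\ell=\theta Z$, where $\theta=2/\lambda\le4/5$. The adjoint system gives
\[
\dot q=D-\chi p,\qquad \dot p=\frac{\chi p}a-(\lambda+\beta)\ell-D,\qquad \dot\ell=(\lambda+\beta)\ell-\rho D.
\]
Hence $\dot Z=eD-e\alpha p-a(\lambda+\beta)\ell$. By Step 1 and \eqref{eq:Gpos},
\begin{align*}
\frac d{dt}(\theta Z-\ell)&=(\theta e+\rho)D-\theta e\alpha p-(1+\theta a)(\lambda+\beta)\ell\\
&\le\ell\Big[(1+\theta a)\Big(1-\frac\lambda2\Big)+e\frac{ap}Z\Big]
\le\ell\Big[-\frac{5+4a}{20}+\frac{4a^2(1-a)}{1-a+4a^2}\Big].
\end{align*}
The last inequality uses $\lambda\ge5/2$, $ap/Z=a\Pi/(\chi+a\Pi)$ and $\Pi\le4a$. The last bracket has the sign of $(64a^2-96a^3)-(5-a)$. This is clearly negative for $a\ge2/3$. For $a<2/3$ it is negative because $64a^2-96a^3\le1024/243<13/3$. So $\theta Z-\ell$ becomes negative just after the chosen time, a contradiction.

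Suppose now that $\Pi=4a$. We have $\kappa(1+x)=\chi/a-\alpha$. By \eqref{eq:Gpos} and $\lambda\ell\le2Z$, we also have $(\lambda+\beta)\ell+D\le3q+2ap-\alpha p$. Therefore
\begin{align*}
\frac d{dt}\log\frac\Pi a&=\kappa(1+x)-\frac{(\lambda+\beta)\ell+D}p-1+\Pi\\
&\ge\frac\chi a-\frac{3\chi}\Pi-2a-1+\Pi\ge\frac{1-5a+8a^2}{4a}>0.
\end{align*}
This is again a contradiction.

\textbf{Step 3: upper bounds on $\alpha$ and $\beta$.} Whenever $\zeta=4/5$, \eqref{eq:Gpos} and Step 2 give
\[
q\,\dot x/x=D-q\le-\tfrac45ap+\tfrac45a(q+ap)\le\tfrac45aq.
\]
Then \eqref{eq:zeta} yields $\dot\zeta\le-\frac45e(\chi/a-\frac45)<0$. So $\zeta<4/5$. Whenever $\xi=6/5$ we now get $\dot\xi\le-\frac25\lambda+\frac{24}{25}<0$. So $\xi<6/5$.
\end{proof}

\begin{lemma}\label{lem:pos}
At every time at which $\sigma\le1$ and $\dot\sigma=0$, one has $\hat v\ge n/20$.
\end{lemma}
\begin{proof}
We must show that $h+2\delta\rho\ge1/10$. If $a\le1/7$, Lemma~\ref{lem:cone} gives $h\ge1-\frac{31}5a\ge\frac4{35}$.

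Let $a\ge1/7$. By \eqref{eq:int}, $G\ge\delta\sigma y=Wy=\rho D$. So \eqref{eq:D} gives $(1+\rho)D\le(1+\frac45a)Z$. We multiply this by $\chi/(\kappa aq)$ and use
\[
D\chi/q=\kappa Ra(1-\rho),\qquad Z\chi/q=\chi+a\Pi\le\kappa\big(1+\tfrac45a+4a^2\big).
\]
This gives
\[
R(1-\rho^2)\le\frac1a+1.6+4.64\,a+3.2\,a^2\le10.44,
\]
where the last bound follows by convexity from the values at $a=1/7$ and $a=1$. Since $R\ge30$, we get $\rho>4/5$. Hence $h+2\delta\rho\ge1-4-1-(2\rho-1)+6\rho=4\rho-3>1/5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:full}]
By Lemmas~\ref{lem:ext}(ii) and~\ref{lem:pos}, $\sigma$ has no interior local minimum below $1$. So $\sigma\ge1$ on $[t_0,t_f]$. Almost everywhere on this interval, either $v=V$ or $v=\hat v\ge n/20\ge e_\eps/20$. This proves (i), and (iii) follows from Lemmas~\ref{lem:dur} and~\ref{lem:ext}(iv).

We have $h\le3$ by Lemma~\ref{lem:cone}, as well as $y\le I^*(T)$ and $n\le1+y$. The hypothesis of (ii) therefore gives $\hat v<V$ on $[0,T]$. Then $\sigma$ has no interior local maximum above $1$, so $\{\sigma>1\}$ is either of the form $[0,t_1)$ or empty. In the second case we set $t_1=t_0$. In both cases $\sigma=1$ and $v=\hat v$ on $(t_1,t_f)$.
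\end{proof}

\subsection{Proof of Theorem~\ref{th:red}}

We now work with \eqref{S1}. By Lemma~\ref{lem:ext}(iv), for $t\in(t_0,T)$ an extremal lies in
\[
\mathcal D=\{(s,y):s>0,\ y>\phi(s)\},
\]
where $0<g<1$. Let $z=y-\phi=ng$. Let $\cL=g\,\partial_s+\frac12nh\,\partial_y$ be the derivative along the feedback $\hat v$. Along any trajectory, $\frac d{dt}=\cL+(v-\hat v)\partial_y$.

\begin{lemma}\label{lem:geo}
The following holds in $\mathcal D$.
\begin{enumerate}
\item One has $h_y<0$ and $\partial_y(g_s/g)=bh/z^2$. Where $h=0$, one has $h_s<0$.
\item Where $\hat v=0$, one has $\cL\hat v<0$.
\item Where $h>0$, one has $\cL\hat v=\frac14nh(2\delta+\Xi)$ for a smooth function $\Xi$ with $\Xi_y<0$ and $\cL\Xi<0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By \eqref{eq:der}, $h_y=-2cgr/n$ and $\partial_y(g_s/g)=\phi_s/z^2+e_s/n^2=bh/z^2$. Also $h_s=-2cb-2cgg_s$, and $g_s=cr^2g>0$ where $h=0$.

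For the other two points, set
\[
P=4ea=1-k^2,\qquad Y=2r\omega-h=(r-g)h+2crg^2,\qquad B=P+4cr^2\omega.
\]
From \eqref{eq:der} we obtain
\[
\cL k=-\tfrac12gP,\qquad \cL g=\tfrac12rY,\qquad \cL h=-\tfrac12g(P+2crY),\qquad \cL n=n\big(\tfrac12h-crg\big),
\]
and therefore
\begin{equation}\label{eq:Lv}
\cL\hat v=\tfrac14n\,(2\delta h+h^2-gB).
\end{equation}

(ii) Let $j=1-\rho=e/n\in(0,1)$. Where $\hat v=0$ we have $2\delta=-h/\rho$, so $\cL\hat v=-\frac n{4\rho}(jh^2+\rho gB)$. The identities $cr=aj$ and $r\omega=h+g(a\rho-e)$ give $B=4ea(1-jg)+4aj(h+a\rho g)$. Hence
\[
jh^2+\rho gB=j(h+2a\rho g)^2+4ea\rho g(1-jg)>0.
\]

(iii) By \eqref{eq:Lv}, $\Xi=h-gB/h$. Since $0<e\le1-c$, we have $P-4c\omega=1-(k+2c)^2\ge0$. Thus
\begin{equation}\label{eq:P}
P\ge4c\omega\ge4ch>0.
\end{equation}
We regard $gB=gP+4c\omega gr^2>0$ as a function of $(k,g)$. Its $g$-derivative is $P+4c\omega r(r-2g)$, which is positive because $r(r-2g)\ge-1/3$. Since $g_y>0>h_y$, we get $\Xi_y<0$.

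Next,
\begin{align*}
-2h^2\cL\Xi&=g(P+2crY)(h^2+gB)+2h\,\cL(gB),\\
2\cL(gB)&=rY\big[P+4c\omega r(r-2g)\big]+2g^2P\big[h-cr(2+r)\big].
\end{align*}
We collect powers of $P$. The term without $P$ is $2crY[gh^2+4cg^2r^2\omega+2hr\omega(r-2g)]$. Since $cg^2=\omega-h$, this bracket equals $Y(Y+rh)$. We obtain
\[
-2h^2\cL\Xi=g^2P\big[P+8cr^2\omega-6crh\big]+(3g^2+r^2)h^2P+2crY^2(Y+rh).
\]
By \eqref{eq:P}, the first bracket is at least $ch(4-6r+8r^2)>0$, and the second term is at least $12cg^2h^3$. If the third term is negative, then $-gh\le Y<Y+rh<0$, so that term is at least $-2cg^3h^3$. The sum is positive.
\end{proof}

\begin{lemma}\label{lem:struct}
Consider an extremal of level $m$.
\begin{enumerate}
\item One has $\sigma\ge1$ on $[t_0,t_f]$.
\item If $h(\tau)>0$ for some $\tau\in(t_0,t_f)$, then $h>0$ on $(t_0,\tau]$.
\item The set $\{\sigma>1\}$ has at most one component that does not contain $t=0$.
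\item On every interval of $(t_0,t_f)$ where $\sigma\equiv1$, one has $y=y_m(s)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We begin with an observation. On a subinterval of $(t_0,T)$ where $\sigma\ge1$, we have $v\in\{V,\hat v\}$ a.e., so $\dot y\ge\min(0,nh/2)$. By Lemma~\ref{lem:geo}(i), $\dot h\le h_sg+n|hh_y|/2<0$ a.e.\ near every zero of $h$. Hence, on such an interval, once $h\le0$ it stays negative.

(i) Suppose that $(\tau_1,\tau_2)\subset(t_0,t_f)$ is a component of $\{\sigma<1\}$, and let $\tau$ minimize $\sigma$ on it. Then $\hat v(\tau)\le0$. Since $v=0$ there, Lemma~\ref{lem:geo}(ii) shows that $\hat v$ has a negative time derivative at each of its zeros. So $\hat v<0$ and $\dot W<0$ on $(\tau,\tau_2)$. From $\dot\sigma(\tau)=0$ and
\begin{equation}\label{eq:ss}
\frac d{dt}\big(\exp(-\delta t)\dot\sigma\big)=-\exp(-\delta t)\dot W
\end{equation}
we get $\dot\sigma(\tau_2)>0$. A component of $\{\sigma>1\}$ therefore begins at $\tau_2$. Now $\hat v(\tau_2)\le0$ implies $h(\tau_2)<0$. By the observation, $h<0$ on this component, so $\hat v<\delta y<V$ there. This contradicts Lemma~\ref{lem:ext}(ii) at a maximum of $\sigma$.

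(ii) This follows from (i) and the observation.

(iii) Suppose that there are two such components. Let $(\tau_1,\tau_2)$ be the earlier one and let $\tau$ maximize $\sigma$ on it, so that $\hat v(\tau)\ge V$. By (i), $\dot\sigma(\tau_2)=0$, whereas $\dot\sigma<0$ somewhere in $(\tau,\tau_2)$. By \eqref{eq:ss} and \eqref{eq:GW}, $\hat v<V$ somewhere in $(\tau,\tau_2)$. The later component contains a point where $\hat v\ge V$. Hence there is an interval $[\theta_1,\theta_2]\subset(t_0,t_f)$ with $\hat v=V$ at both ends and $\hat v<V$ inside.

We have $h(\theta_2)>0$ because $V>\delta y$, so $h>0$ on $[\theta_1,\theta_2]$. There $0\le v-\hat v\le V-\hat v$ a.e., and Lemma~\ref{lem:geo}(iii) shows that $\Xi$ is strictly decreasing. The same inequalities show that the one-sided time derivatives of $\hat v$ at $\theta_1$ and $\theta_2$ equal $\cL\hat v$. The first is non-positive and the second is non-negative. Thus $\Xi(\theta_1)\le-2\delta\le\Xi(\theta_2)$, a contradiction.

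(iv) On such an interval $W=\delta$ and $G=\delta(m+y)$. The claim follows from the identity
\begin{equation}\label{eq:orbit}
G/W-y=g/g_y-y=z^2/b-\phi.\qedhere
\end{equation}
\end{proof}

The next lemma is the key to uniqueness.

\begin{lemma}\label{lem:uniq}
Two extremals with the same level, and possibly different horizons, coincide once their initial waiting intervals are removed.
\end{lemma}
\begin{proof}
We parametrize each extremal on $[t_0,T]$ by $s\in[0,S]$, and write $'$ for $d/ds$. Set
\[
\Gamma(s,\sigma)=\delta m+\delta\sigma\phi(s)-V(\sigma-1)_+.
\]
Then $G=\Gamma+\delta\sigma z$, $1/g=1+b/z$ and $W=Gb/(nz)$. Hence, on $(0,S)$,
\begin{equation}\label{eq:sys}
y'=\frac{v-\delta y}g,\qquad \sigma'=\delta\sigma-\frac{b\Gamma}{z^2},\qquad (\log q)'=-\frac{g_s}g,\qquad q=\Gamma+\delta\sigma(b+z)+\frac{b\Gamma}z.
\end{equation}
We index the two extremals by $1$ and $2$. It suffices to show that $y_1(s)=y_2(s)$, since $dt=ds/g$. Suppose instead that $(s_1,s_2)$ is a component of $\{s\in(0,S):y_1>y_2\}$. Then $y_1(s_1)=y_2(s_1)$.

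If $m>0$, then $z_i(S)>0$ by Lemma~\ref{lem:ext}(iv). If $m=0$, both trajectories arrive at $(S,\phi(S))$ with $v=0$. They then coincide near $S$ by backward uniqueness in time, so $s_2<S$. In both cases $z_i>0$ on $(s_1,s_2]$.

\textbf{Step 1: the switching functions meet.} By Lemma~\ref{lem:struct}, each $\sigma_i-1$ is positive, zero or negative throughout a right neighbourhood of $s_1$. If $\sigma_2>1$ there, then $y_1'\le y_2'$, because $y\mapsto(V-\delta y)/g$ is decreasing on $(\phi,V/\delta)$. If $\sigma_1<1$ there, then $s_1>0$ and $v_1=0\le v_2$, so Gronwall's lemma gives $y_1\le y_2$. Both are impossible. Thus $\sigma_1\ge1\ge\sigma_2$ just to the right of $s_1$. By Lemma~\ref{lem:struct}(iv) they are not both equal to $1$, so $\sigma_1>\sigma_2$ there.

If $s_2=S$, then $\sigma_1(s_2)=\sigma_2(s_2)=0$. If $s_2<S$, then $\sigma_1(s_2)\le1\le\sigma_2(s_2)$. Indeed, otherwise $v_1\ge v_2$ near $s_2$, and Gronwall's lemma prevents $y_1-y_2$ from vanishing at $s_2$.

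So there is $s_*\in(s_1,s_2]$ with $\sigma_1>\sigma_2$ on $(s_1,s_*)$ and $\sigma_1(s_*)=\sigma_2(s_*)$. Write $\Gamma_i=\Gamma(s,\sigma_i)$, and let $\Gamma_*$ be their common value at $s_*$.

\textbf{Step 2: the case $\Gamma_*>0$.} Just to the left of $s_*$, since $z_1>z_2$ and $\Gamma$ is Lipschitz,
\[
(\sigma_1-\sigma_2)'=\delta(\sigma_1-\sigma_2)-\frac{b(\Gamma_1-\Gamma_2)}{z_1^2}+b\Gamma_2\Big(\frac1{z_2^2}-\frac1{z_1^2}\Big)\ge-C(\sigma_1-\sigma_2)
\]
for some constant $C$. So $\sigma_1-\sigma_2$ cannot vanish at $s_*$, a contradiction.

\textbf{Step 3: the case $\Gamma_*\le0$.} Since $m>0$ or $s_*<S$, this forces $\sigma_i(s_*)>1$. Hence $s_*<s_2$ and $z_1(s_*)>z_2(s_*)$. The last formula in \eqref{eq:sys} then gives $q_1(s_*)>q_2(s_*)$.

By \eqref{eq:sys} we also have $\sigma_1'(s_*)>0$. So $\sigma_1$ has a later local maximum above $1$, at which $\hat v\ge V$ and thus $h>0$. By Lemma~\ref{lem:struct}(ii) and $h_y<0$, we get $h(s,y)>0$ for $s\in(s_1,s_*)$ and $y_2(s)\le y\le y_1(s)$. By Lemma~\ref{lem:geo}(i),
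\[
\Big(\log\frac{q_1}{q_2}\Big)'=-\int_{y_2}^{y_1}\frac{bh}{z^2}\,dy<0\qquad\text{on }(s_1,s_*).
\]
It follows that $q_1(s_1)>q_2(s_1)$.

On the other hand, $\sigma_2(s_*)>1$, Lemma~\ref{lem:struct}(i) and Step 1 show that $\sigma_2\equiv1$ just to the right of $s_1$. Suppose that $s_1>0$. The right-hand side of \eqref{eq:int} is maximal at $\sigma=1$, so $G_1\le G_2$ and $q_1\le q_2$ at $s_1$. Suppose that $s_1=0$. Then $m=0$, and both switching functions equal $1$ when releases begin. At that instant $\dot\sigma_1\ge0=\dot\sigma_2$, so $W_1\le W_2$ and again $q_1\le q_2$. In both cases we have a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:red}]
\textbf{Step 1: level zero.} As $\eta\to0$, the set $\{0\le s\le S,\ \phi\le y\le\eta\}$ shrinks to the origin, where $\hat v=(1-c)^2/2$. Fix $\eta>0$ such that $\hat v\ge\eta$ on this set. By Lemma~\ref{lem:struct}(i), every extremal satisfies $v+\delta y\ge\min(V,\eta,\delta\eta)$ a.e.\ on $(t_0,t_f)$. Lemma~\ref{lem:dur} then provides an extremal of level $0$ whose cost is $\min_TI^*(T)$.

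Let $T^*$ be its duration $T-t_0$. It ends with a zero arc, so $T^*>\overline T$. By Lemma~\ref{lem:uniq}, every extremal of level $0$ is a translate of this one. In particular it is optimal and has a horizon $T\ge T^*$.

\textbf{Step 2: positive levels.} Let $m>0$, and minimize $I(v)+\delta mT$ over all admissible pairs $(v,T)$. Minimizing sequences have bounded horizons, so a minimizer exists. Any minimizer has $s(T)=S$. We apply to it Pontryagin's principle with free final time \cite{LM}. There are multipliers $(q,\sigma,p^0)\ne0$, with $q$ and $\sigma$ solving the adjoint equations above, $p^0\ge0$, $q(T)\ge0$ and $\sigma(T)=0$, such that the control maximizes
\[
qg+\sigma(v-\delta y)-p^0(v+\delta m)
\]
and the maximum is zero.

At $t=T$ this reads $G(T)=p^0\delta m$. If $q(T)=0$, all the multipliers vanish, so $q(T)>0$. If $p^0=0$, then $v\equiv V$ and $G(T)=0$, which contradicts $G(0)=0$ and $\dot G=W\dot y>0$. So we may take $p^0=1$, and every minimizer is an extremal of level $m$. Such extremals have $t_0=0$. By Lemma~\ref{lem:uniq}, there is exactly one extremal of level $m$, and it is the only minimizer of $I(v)+\delta mT$.

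\textbf{Step 3: conclusion.} Let $T>\overline T$ and let $v$ be optimal, of level $m$. If $m>0$, Step 2 shows that $v$ is the only solution for this horizon and that
\begin{equation}\label{eq:supp}
I^*(T')>I^*(T)-\delta m(T'-T)\qquad\text{for all }T'\ge\overline T,\ T'\ne T.
\end{equation}
If all solutions have level $0$, they coincide by Step 1. This proves uniqueness.

For $T\ge T^*$, the delayed control of Step 1 is optimal. It has $\dot x(T)=0$, so $m=0$. For $T<T^*$, Step 1 forces $m>0$. Then \eqref{eq:supp} and the monotonicity of $I^*$ give (i). Finally, $\{\sigma>1\}$ contains $t=0$ exactly when $m>0$. So (ii) and (iii) follow from Lemmas~\ref{lem:ext} and~\ref{lem:struct}, with $t_4=t_f$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:sharp}}

Since $cr=a(1-\rho)$ and $2\delta\ge1$, we have $2\hat v/n\ge\rho+h=e(1+\rho)+crg>0$ on $\overline{\mathcal D}$. By \eqref{eq:GW}, the quantity \eqref{eq:orbit} is conserved when $v=\hat v$. So $y=y_0(s)$ is an orbit of the feedback, that is $y_0'=(v_0-\delta y_0)/g$.

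As $s\to\infty$, both $y_0$ and $v_0$ tend to $0$. Near $s=0$ we have $v_0(s)=v_0(0)+C\sqrt s+O(s)$ with $C>0$, because $\phi_s(0)>0$ and $\hat v_y(0,0)>0$. Hence $V^\sharp=v_0(s^\sharp)$ for some $s^\sharp>0$. At a maximum of $y_0$ we have $v_0=\delta y_0$. Since $y_0>2\phi$ for $s>0$, this gives $V^\sharp>2V^*$.

In $\mathcal D$ we have $y/g=b+\phi+z+b\phi/z\ge(\sqrt b+\sqrt\phi)^2$, with equality on $y=y_0$. Since $I(v)=y(T)+\delta\int y\,dt$, it follows that
\begin{equation}\label{eq:low}
I^*\ge\delta\int_0^S(\sqrt b+\sqrt\phi)^2\,ds.
\end{equation}
The substitution $A=Ra$, $dA=b\,ds$, gives
\[
\delta\int_0^\infty(\sqrt b+\sqrt\phi)^2\,ds=\delta\int_1^R\Big(1+\sqrt{1-1/A}\Big)^2dA=I_0.
\]
The cost of following $y_0$ up to $s$ is $\mathcal C(s)=y_0(s)+\delta\int_0^s(\sqrt b+\sqrt\phi)^2$. It increases strictly to $I_0$, because $\mathcal C'=v_0/g>0$. If $t_2=t_3$, then $I^*=\mathcal C(s(t_4))$. By \eqref{eq:low},
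\begin{equation}\label{eq:lim}
s(t_4)\to\infty\quad\text{and}\quad I^*\to I_0\quad\text{along any sequence $\eps\to0$ for which }t_2=t_3.
\end{equation}

(i) Let $V\ge V^\sharp$ and suppose that $t_2<t_3$. This arc starts on the curve $y_0$. We have $v_0\le V$, and $(V-\delta y)/g$ is decreasing in $y$ wherever it is positive. So $y_0'\le y'$ wherever $y_0>y$, and therefore $y\ge y_0$ along the arc. There $z^2\ge b\phi$ and $\Gamma=\delta\phi-(\sigma-1)(V-\delta\phi)\le\delta\phi$. By \eqref{eq:sys}, $\sigma'\ge\delta(\sigma-1)>0$, so $\sigma$ cannot return to $1$. This contradiction and \eqref{eq:lim} prove (i).

(ii) If $V<V^\sharp$, a singular arc on $y_0$ cannot contain $s^\sharp$. So (ii) follows from \eqref{eq:lim}.

(iii) Take $V=V^\sharp$. Fix $\eps$ such that $s(t_f)>s^\sharp$, fix $T>T^*$, and let $v$ be the solution. Since $v_0$ is analytic and non-constant on $(0,\infty)$, we have $0<v<V^\sharp$ a.e.\ on $(t_0,t_f)$, and $t_0>0$.

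Let $V_i\uparrow V^\sharp$ with $V_i<V^\sharp$. For each $\eta>0$, Proposition~\ref{prop:basic}(ii) shows that $\min(v+\eta,V_i)$ gives $x(T)<x_\eps$ for large $i$. Hence every weak-$*$ limit of the solutions $v^i$ for the bounds $V_i$ is optimal for $V^\sharp$. By uniqueness, $v^i\rightharpoonup v$, and the trajectories converge uniformly.

Along a subsequence, the type of the first arc is fixed and the switching times $t^i_1,\dots,t^i_4$ converge. We compare the limit with $v$, using $\hat v>0$. The first arc must be a zero arc, and
\[
t_1^i\to t_0,\qquad t_4^i\to t_f,\qquad t_3^i-t_2^i\to0.
\]
The singular arcs of $v^i$ thus lie on $y_0$, and their closures avoid $s^\sharp$. The time at which the $i$-th trajectory crosses $s^\sharp$ converges to a point of $(t_0,t_f)$. For large $i$ it must belong to $(t_2^i,t_3^i)$. Hence $0<t_1^i<t_2^i<t_3^i<t_4^i<T$. \qed

\section{Conclusion}\label{sec:concl}

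For the reduced model, the optimal release is unique whenever the target is reachable, and a limited capacity adds at most one saturated arc to the pattern found in \cite{ADPV}. For the full model under \eqref{H}, it is never optimal to interrupt releases, and extending the horizon beyond a finite value saves nothing.

Two questions remain open for the full model: uniqueness, and the number of saturated arcs when the capacity is small. We also do not claim that the constants in \eqref{H} are sharp.

\appendix
\section{Proof of Proposition~\ref{prop:basic}}

For a given $y\ge0$, the equations for $X$ are cooperative on $\{x,\mu>0,\ 0<e<1\}$, and their right-hand side is non-increasing in $y$. By Kamke's comparison principle \cite{Sm}, solutions are non-decreasing in the initial data and non-increasing in $y$.

(i) The bounds on $y$ and the positivity of $X$ are immediate. Comparison with the initial equilibrium gives the upper bounds. The last claim is clear for \eqref{S1}. For \eqref{S2} it follows by scalar comparison in the equation for $e$, and then in that for $\mu$.

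(ii) We have $y_1\le y_2$, with strict inequality near $T$. So $X_1\ge X_2$ and $w_1\ge w_2$, with $w_1>w_2$ near $T$. Integrating $\dot x=w-x$ gives the claim.

(iii) The positive equilibria for $y\equiv V/\delta$ are the points with $e=\mu=x/(1+x)$ and $\phi(s)=V/\delta$. Since $\phi(0)=0$, there is one with $s\in(0,S]$ if and only if $V\le V_\eps$.

Suppose that such an equilibrium exists, with female component $\tilde x\ge x_\eps$. Every trajectory stays above it, and $\frac d{dt}(x-\tilde x)\ge-(x-\tilde x)$. So $x>x_\eps$ at all times.

Suppose now that $V>V_\eps$ and $v\equiv V$. Comparing the trajectory with its delays shows that $X$ is non-increasing. If $x>x_\eps$ at all times, then $X$ converges to an equilibrium with $s\in(0,S]$, which is impossible. \qed

\end{document}
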